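\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}


\begin{document}

\title{A Short Proof of the Signed Weyl Law for Positive Interior Transmission Eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lakshtanov and Vainberg attached to each positive interior transmission eigenvalue an integer that records the motion of the eigenvalues of the scattering matrix near $z=1$, and they proved a Weyl law for the sum of these integers. We give a short self-contained proof of this law. The number of eigenvalues of the scattering matrix on an arc is the Morse index of a quadratic form. Completing a square in two ways turns this fact into an exact formula for the signed sum. The remainder is estimated by the mean value formula and the Hardy inequality. No pseudo-differential calculus is used, obstacles need no separate treatment, and the remainder exponent $\frac1{2d}$ is replaced by $\min(\frac14,\frac1{d+1})$.
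\end{abstract}

\section{Main results}

Consider a medium that occupies a bounded domain $\cO\subset\mathbb R^d$, $d\ge2$, and has a Lipschitz refractive index $n(x)>0$, $x\in\overline\cO$. It may contain a compact obstacle $\cV\subset\cO$ with the Dirichlet or Neumann condition on $\partial\cV$. Put $G=\cO\setminus\cV$. We assume that the boundaries are of class $C^2$ and that $G$ and $\mathbb R^d\setminus\overline\cO$ are connected. The outward normal on $\partial\cO$ is denoted by $\nu$.

A number $\lambda=k^2>0$ is an \textit{interior transmission eigenvalue (ITE)} if some non-zero pair $u\in L_2(\cO)$, $v\in L_2(G)$ satisfies
\begin{gather}
\Delta u+\lambda u=0,\quad x\in\cO,\label{equ}\\
\Delta v+\lambda n(x)v=0,\quad x\in G,\label{eqv}\\
u-v=\partial_\nu(u-v)=0,\quad x\in\partial\cO,\label{bc}
\end{gather}
where $u-v$ belongs to $H^2$ near $\partial\cO$. The condition on $\partial\cV$ is always regarded as a part of (\ref{eqv}). The dimension of the space of such pairs is the multiplicity $m(\lambda)$, so that $m(\lambda)=0$ if $\lambda$ is not an ITE.

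In the scattering problem, $n$ is extended by one outside $\cO$, and equation (\ref{eqv}) is solved in $\mathbb R^d\setminus\cV$. The solution is the sum of the plane wave $e^{ik\omega\cdot x}$ and an outgoing wave $w$,
\[
w=e^{ikr}r^{\frac{1-d}2}\bigl(w_\infty(x/r)+O(r^{-1})\bigr),\quad r=|x|\to\infty.
\]
The amplitudes $w_\infty$ of these waves form the integral kernel of the far-field operator $F$ in $L_2(S^{d-1})$. The scattering matrix is
\[
S(k)=I+2iT,\qquad T=k\overline\alpha F,\qquad \alpha=\frac1{4\pi}\Bigl(\frac k{2\pi i}\Bigr)^{\frac{d-3}2}.
\]
The operator $S(k)$ is unitary and $T$ is compact, so the eigenvalues of $S(k)$ can accumulate only at $z=1$.

Throughout the paper, $n\ne1$ on $\partial\cO$. Since $\partial\cO$ is connected, the sign
\[
s=\operatorname{sign}(1-n(x)),\quad x\in\partial\cO,
\]
is constant. Each ITE $\lambda_i^T$ carries an integer $\sigma_i$, defined in (\ref{sigma}) below. It is the number of eigenvalues of $S(k)$ that reach or leave $z=1$ clockwise minus the number of those that do so counterclockwise, both counted on the half-circle $s\,\Im z>0$. Our aim is the following theorem.

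\begin{theorem}\label{main}
For every fixed $a>0$,
\begin{equation}\label{weyl}
\sum_{i\,:\,a<\lambda_i^T<\lambda}\sigma_i=\frac{\omega_d}{(2\pi)^d}\,\gamma\,\lambda^{\frac d2}+O(\lambda^{\frac d2-\delta}),\quad\lambda\to\infty,
\end{equation}
where $\omega_d$ is the volume of the unit ball and
\[
\gamma=\operatorname{Vol}(\cO)-\int_Gn^{\frac d2}dx,\qquad \delta=\min\Bigl(\frac14,\frac1{d+1}\Bigr)\ge\frac1{2d}.
\]
If $\cV=\emptyset$, the same is true with $a=0$.
\end{theorem}

With $\delta=\frac1{2d}$ this is the main result of Lakshtanov and Vainberg \cite[Theorem 1.1]{LV}. The exponent above is the same for $d=2$ and larger for $d\ge3$. Remarks 1 and 2 compare the hypotheses.

{\bf Overview of previous results.}
The connection between interior eigenvalues and the behavior of $S(k)$ near $z=1$ was proved for obstacles by Eckmann and Pillet \cite{EP}; see \cite{Sh} for a recent version. Kirsch and Lechleiter \cite{KL} studied it for inhomogeneous media. For the discreteness of ITEs see \cite{Sy}, \cite{LV1}, and for the Weyl law that counts all complex ITEs see \cite{PV}. A lower bound of Weyl type for the number of positive ITEs was obtained in \cite{LV1}, \cite{LV2}.

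The only earlier proof of (\ref{weyl}) known to us is the one in \cite{LV}. It treats a difference of Robin-to-Dirichlet maps as a meromorphic family of pseudo-differential operators of order $-3$ and follows its eigenvalues through zero and through infinity. These eigenvalues are then matched with those of $S(k)$ by two-sided estimates of the numerical range of $F$. The computation of the symbol, the count of passages through infinity, and the bound for the number of negative eigenvalues are taken from \cite{LV1}, \cite{LV2}. Below, the tracking and the matching are replaced by one algebraic identity (Lemma \ref{square}), and the bound is proved directly. Apart from textbook facts, which are stated where they are used, nothing is quoted.

Several of the ideas have earlier sources. The comparison of the signed sum with two Dirichlet counting functions, and the removal of a window of Dirichlet eigenvalues in the remainder estimate, come from \cite{LV}, \cite{LV2}. Formula (\ref{fried}) is Friedlander's argument \cite{Fr}. Cayley transforms of $S(k)$ and forms on the closure of the set of Herglotz waves were used in \cite{KL}. Index formulas for the eigenvalues of an abstract scattering matrix are due to Pushnitski \cite{Pu}, and the standing waves below are a variant of the classical $K$-matrix construction. Lemma \ref{square} is a case of the additivity of inertia \cite{Ha}; see \cite{BCLS} for closely related formulas and \cite{HPS} for a related inequality. Lemma \ref{dim} adapts a trace argument of Li \cite{Li}.

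We now define $\sigma_i$. For $0<\theta<2\pi$, let $P_\theta(\lambda)$ be the number of eigenvalues of $S(k)$, with multiplicities, on the arc $\{e^{is\beta}:0<\beta<\theta\}$.

\begin{theorem}\label{local}
For each $\lambda_0>0$ there are integers $m^\pm=m^\pm(\lambda_0)$, $0\le m^\pm\le m(\lambda_0)$, with the following property. For every small $\theta>0$ there is $\varepsilon>0$ such that $P_\theta(\lambda_0)=0$ and
\[
P_\theta(\lambda)=m^\pm\quad\text{when}\quad 0<\pm s(\lambda_0-\lambda)<\varepsilon .
\]
\end{theorem}

Since $\theta$ is arbitrarily small, the eigenvalues counted here tend to $z=1$ as $\lambda\to\lambda_0$. Thus $m^+$ and $m^-$ are the numbers of clockwise and counterclockwise eigenvalues of \cite[Theorem 1.3]{LV}. As in that paper, we put
\begin{equation}\label{sigma}
\sigma_i=m^+(\lambda_i^T)-m^-(\lambda_i^T).
\end{equation}

Let $\cN_0(\lambda)$ and $\cN_n(\lambda)$ be the numbers of eigenvalues below $\lambda$ for equations (\ref{equ}) and (\ref{eqv}) with the Dirichlet condition on $\partial\cO$. Let $\cD$ be the union of these two spectra. For $\lambda\notin\cD$, the Dirichlet-to-Neumann maps of the two equations are bounded symmetric operators $N_0,N_n:H^{1/2}(\partial\cO)\to H^{-1/2}(\partial\cO)$. Put
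\[
M=N_n-N_0,\qquad \Xi(\lambda)=\cN_0(\lambda)-\cN_n(\lambda)-s\ind(sM),
\]
where $\ind$ is the number of negative squares of the quadratic form.

\begin{theorem}\label{exact}
$\Xi$ is a finite step function whose jump at any point $\lambda_0>0$ equals $m^+(\lambda_0)-m^-(\lambda_0)$. Consequently, for $0<a<\lambda$ the sum below has finitely many non-zero terms, and
\[
\sum_{i\,:\,a<\lambda_i^T<\lambda}\sigma_i=\Xi(\lambda-0)-\Xi(a+0).
\]
\end{theorem}

{\bf Remark 1.} The connectedness assumptions are tacit in \cite{LV}, where they are needed for Rellich's lemma and unique continuation. That paper also writes $\partial\cO\in C^2$ and $u,v\in H^2$, but its pseudo-differential arguments and the estimate it takes from \cite{LV2} are for smooth data. For smooth data the two definitions of ITEs agree. Indeed, near $\partial\cO$ the function $\eta=v-u$ solves the elliptic equation $(\Delta+\lambda n)(1-n)^{-1}(\Delta+\lambda)\eta=0$ with zero Dirichlet data. Hence $\eta$, $v=(\Delta+\lambda)\eta/(\lambda(1-n))$ and $u$ are smooth up to $\partial\cO$. For $C^2$ boundaries we use the customary $L_2$ definition given above.

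{\bf Remark 2.} The sum in \cite{LV} is written with $a=0$, while the proof there starts from a positive point. If the sum over $(0,a)$ is finite, the difference is a constant. In the presence of an obstacle this sum may diverge. For example, let $s=1$ and let the condition on $\partial\cV$ be Neumann. If $u$ is a non-constant harmonic function in $\cO$ with trace $f$, then at $\lambda=0$
\[
\langle N_nf,f\rangle\le\int_G|\nabla u|^2dx<\int_\cO|\nabla u|^2dx=\langle N_0f,f\rangle .
\]
Hence $\ind M\to\infty$ and $\Xi\to-\infty$ as $\lambda\to+0$.

{\bf Remark 3.} For $d=1$, when $n-1$ has the same sign at both ends of $\cO$, Theorems \ref{local} and \ref{exact} have the same proofs. Then $\ind(sM)\le2$, and Sturm--Liouville theory gives (\ref{weyl}) with $\delta=\frac12$. We do not reprove the signature formula for $\sigma_i$ or the result on sign-changing $n-1$ from \cite{LV}. They play no role in the Weyl law.

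Section 2 contains the index identity (part (A)), a symmetric exterior boundary condition (part (B)), the properties of solutions of (\ref{equ}) (part (C)), the form that counts eigenvalues of $S(k)$ (part (D)), and the classical Weyl formula (part (E)). The three theorems are proved in Section 3.

\section{Quadratic forms and the scattering matrix; auxiliary lemmas}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for scalar products and norms in $L_2$, and $\langle\cdot,\cdot\rangle$ for the sesquilinear pairing of a space with its dual.

{\it (A). The index of a form.} For a Hermitian form $q$, let $q(x)=q(x,x)$, and let $\ind q$ be the supremum of the dimensions of finite-dimensional subspaces on which $q$ is negative definite. The index is preserved by a surjective linear substitution and is additive over $q$-orthogonal direct sums. If $q$ is bounded, its index can be computed on any dense subspace.

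A bounded Hermitian form on a Hilbert space will be called \textit{admissible} if it is the sum of a coercive form and a compact one. Its index and the dimension of its kernel are then finite, and its operator is invertible if the kernel is trivial. Let $q_\lambda$ be real-analytic in $\lambda$ in the operator norm, and let $q_{\lambda_0}$ be admissible. By Rellich's theorem \cite[Ch.~VII]{Ka}, the eigenvalues that issue from zero at $\lambda_0$ are analytic functions. Therefore, near $\lambda_0$,
\begin{equation}\label{pert}
\begin{gathered}
\ind q_\lambda\ \text{ is constant on each side of }\lambda_0,\\
0\le\ind q_\lambda-\ind q_{\lambda_0}\le\dim\ker q_{\lambda_0}.
\end{gathered}
\end{equation}

\begin{lemma}\label{square}
Let $B,D:H\to H^*$ be bounded invertible symmetric operators of finite index. Then
\[
\ind(B^{-1}-D^{-1})=\ind(D-B)+\ind B-\ind D .
\]
\end{lemma}
\begin{proof}
Consider the form $\langle Dx,x\rangle+2\Re\langle\xi,x\rangle+\langle\xi,B^{-1}\xi\rangle$ on $H\times H^*$. Put $x_1=x+D^{-1}\xi$ and $x_2=x+B^{-1}\xi$. The form is equal to each of the expressions
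\[
\langle Dx_1,x_1\rangle+\langle\xi,(B^{-1}-D^{-1})\xi\rangle,\qquad
\langle Bx_2,x_2\rangle+\langle(D-B)x,x\rangle .
\]
Both $(x_1,\xi)$ and $(x_2,x)$ can be taken as independent variables. Comparing the indices gives the statement.
\end{proof}

{\it (B). Standing waves.} We use the following standard facts \cite{CK}, \cite[Ch.~9]{Ta}. The scattering problem and the exterior Dirichlet problem are uniquely solvable, and their solution operators are analytic in $k>0$. An outgoing solution $w$ of the Helmholtz equation outside $\cO$ vanishes if $w_\infty=0$ (Rellich's lemma). Finally, $w_\infty(\omega)=\alpha[w,e^{ik\omega\cdot x}]$, where
\[
[y,z]=\int_{\partial\cO}\bigl(y\,\partial_\nu\overline z-\overline z\,\partial_\nu y\bigr)dS .
\]

We normalize Herglotz waves and far fields by
\[
\cH g=\sqrt k\,|\alpha|\int_{S^{d-1}}e^{ik\omega\cdot x}g(\omega)\,dS_\omega,\qquad
\widehat w=\sqrt k\,|\alpha|\,\alpha^{-1}w_\infty .
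\]
Then the wave $w$ scattered from the incident wave $\cH g$ has $\widehat w=Tg$. For any outgoing $w$,
\begin{equation}\label{br}
[w,\cH g]=(\widehat w,g),\qquad [w,w]=-2i\|\widehat w\|^2,\qquad [\cH g,\cH g']=0 .
\end{equation}
The first relation restates the formula for $w_\infty$. The other two follow from the Green formula outside and inside $\cO$.

Let $N^{out}:H^{1/2}(\partial\cO)\to H^{-1/2}(\partial\cO)$ map the trace $f$ of an outgoing solution $w$ to $\partial_\nu w$. For a large ball $U$,
\[
-\langle N^{out}f,f\rangle=\int_{U\setminus\cO}(|\nabla w|^2-\lambda|w|^2)dx-\int_{\partial U}\overline w\,\partial_rw\,dS .
\]
Hence $-N^{out}$ is the sum of a non-negative operator and a compact one.

Given $\theta\in(0,2\pi)$, put $\zeta=s\cot\frac\theta2-i$. A \textit{standing wave} is a function
\begin{equation}\label{stand}
y=w+\zeta\cH\widehat w,\qquad w\ \text{outgoing}.
\end{equation}
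If $w$ has trace $f$, then $y$ has trace $(I+\zeta K)f$, where $K:f\mapsto\cH\widehat w|_{\partial\cO}$ is compact in $H^{1/2}(\partial\cO)$.

Fix $\lambda_0>0$. We call $\theta$ \textit{regular} if $I+\zeta K$ and $I-\zeta T$ are invertible at $\lambda_0$. Since $K$ and $T$ are compact, only countably many $\theta$ are excluded. In parts (B) and (D), $\theta$ is regular and $\lambda$ is close to $\lambda_0$, so that both operators remain invertible. Then the Dirichlet-to-Neumann map of standing waves,
\[
\Lambda:\ y|_{\partial\cO}\mapsto\partial_\nu y|_{\partial\cO},
\]
is defined on all of $H^{1/2}(\partial\cO)$. It is analytic in $\lambda$ and differs from $N^{out}$ by a compact operator. It is symmetric, because (\ref{br}) gives $[y,y]=(-2i+\overline\zeta-\zeta)\|\widehat w\|^2=0$.

Let $Y$ be the space $H^1(G)$, with the constraint $\varphi|_{\partial\cV}=0$ in the Dirichlet case, and let $Y^0=\{\varphi\in Y:\varphi|_{\partial\cO}=0\}$. Define
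\[
b_n(\varphi)=\int_G(|\nabla\varphi|^2-\lambda n|\varphi|^2)dx-\langle\Lambda\varphi,\varphi\rangle,\quad\varphi\in Y .
\]
Let $b_0$ be the same form for $n\equiv1$, $\cV=\emptyset$. Both forms are admissible.

\begin{lemma}\label{bn}
The forms $b_j$, $j=0,n$, have trivial kernels, and their indices are constant near $\lambda_0$. If $\lambda\notin\cD$, then $N_j-\Lambda$ is invertible and
\begin{equation}\label{fried}
\ind b_j=\cN_j(\lambda)+\ind(N_j-\Lambda).
\end{equation}
\end{lemma}
\begin{proof}
An element $\varphi\in\ker b_n$ solves (\ref{eqv}) and has the Cauchy data of a standing wave (\ref{stand}). Together, $\varphi$ and $y$ solve the scattering problem with the incident wave $\cH(\zeta\widehat w)$. Hence $\widehat w=\zeta T\widehat w$, so $\widehat w=0$. The incident wave is therefore zero, and $\varphi=0$. The index is constant by (\ref{pert}).

If $\lambda\notin\cD$, then $Y$ is the $b_n$-orthogonal direct sum of $Y^0$ and the space of $H^1$ solutions of (\ref{eqv}). The index of $b_n$ on $Y^0$ is $\cN_n(\lambda)$. On the second summand, $b_n$ is the form of $N_n-\Lambda$. This proves the remaining statements for $b_n$. The same argument, with $T=0$, applies to $b_0$.
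\end{proof}

{\it (C). Solutions of the Helmholtz equation in $\cO$.} Let $X_\lambda\subset L_2(\cO)$ be the closed subspace of solutions of (\ref{equ}). By interior estimates, restriction to a relatively compact subdomain is a compact operator from $X_\lambda$ to $H^1$.

\begin{lemma}\label{dense}
The orthogonal projection $\Pi_\lambda$ onto $X_\lambda$ is analytic in $\lambda\in\mathbb R$. For $\lambda>0$, Herglotz waves are dense in $X_\lambda$.
\end{lemma}
\begin{proof}
The operator $A=\Delta+\lambda:H^2_0(\cO)\to L_2(\cO)$ is injective and has closed range, and $X_\lambda$ is the orthogonal complement of this range. Hence $\Pi_\lambda=I-A(A^*A)^{-1}A^*$ is analytic.

Let $u\in X_\lambda$ be orthogonal to all Herglotz waves. Extend $u$ by zero, and let $w$ be the outgoing solution of $(\Delta+\lambda)w=-u$ in $\mathbb R^d$. Then $w_\infty(\omega)=\alpha(u,e^{ik\omega\cdot x})=0$. So $w$ vanishes outside $\cO$, that is, $w\in H_0^2(\cO)$. Thus $u=-Aw$ is orthogonal to $X_\lambda$, and $u=0$.
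\end{proof}

In particular, $\Pi_\lambda$ maps $X_{\lambda_0}$ isomorphically onto $X_\lambda$ when $\lambda$ is close to $\lambda_0$. The next lemma says that few solutions can stay away from the boundary. Let $\rho(x)=\operatorname{dist}(x,\partial\cO)$.

\begin{lemma}\label{dim}
Let $0<h<\frac12$, and let $\|\rho u\|\ge2h\|u\|$ for all $u$ in a finite-dimensional subspace $E\subset X_\lambda$. Then
\[
\dim E\le C\bigl(h^{1-d}+k^{d-1}\ln(1/h)\bigr),\qquad C=C(\cO).
\]
\end{lemma}
\begin{proof}
The mean of $u\in X_\lambda$ over the sphere of radius $r$ about $x$ is $u(x)j(kr)$, where $j(t)=c_dt^{1-d/2}J_{d/2-1}(t)$ and $j(0)=1$. Integrating in $r$ and using the Cauchy inequality, we get
\[
|u(x)|^2\int_{|y|<r}j(k|y|)^2dy\le\int_{|y|<r}|u(x+y)|^2dy .
\]
By the asymptotics of Bessel functions at zero and at infinity, the integral on the left is at least $c\min(r^d,k^{1-d}r)$. For $r=\rho(x)/2$ this gives
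\[
\rho(x)^2|u(x)|^2\le C\bigl(\rho(x)^{-d}+k^{d-1}\rho(x)^{-1}\bigr)\|\rho u\|^2 .
\]
Let $\{e_l\}$ be a basis of $E$ that is orthonormal for the norm $\|\rho u\|$. The choice $u=\sum\overline{e_l(x)}e_l$ shows that $\rho^2\sum|e_l|^2\le C(\rho^{-d}+k^{d-1}\rho^{-1})$. On the other hand, $\int_{\rho\le h}\rho^2|e_l|^2dx\le h^2\|e_l\|^2\le\frac14$. Therefore
\[
\frac34\dim E\le\int_{\rho>h}\rho^2\sum|e_l|^2dx\le C\int_{\rho>h}(\rho^{-d}+k^{d-1}\rho^{-1})dx .
\]
The statement follows, since $\operatorname{Vol}\{\rho<t\}\le Ct$.
\end{proof}

Fix a smooth real function $\chi$ on $\cO$ that equals one near $\partial\cO$ and zero near $\cV$. If $\cV=\emptyset$, take $\chi\equiv1$. For $u\in X_\lambda$ put
\[
Ru=(\Delta+\lambda n)(\chi u)=\lambda(n-1)\chi u+2\nabla\chi\cdot\nabla u+u\Delta\chi .
\]
The operator $R:X_\lambda\to L_2(G)$ is bounded, so it is compact as an operator into $Y^*$. Integration by parts gives
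\begin{equation}\label{Rweak}
(Ru,\varphi)=\int_Gu\,\bigl(\lambda(n-1)\chi\overline\varphi-2\nabla\chi\cdot\nabla\overline\varphi-\overline\varphi\Delta\chi\bigr)dx,\quad\varphi\in Y .
\end{equation}
This formula extends $R$ to a bounded operator $L_2(\cO)\to Y^*$ that is affine in $\lambda$. We also put
\[
p=\lambda(1-n)\chi^2+|\nabla\chi|^2 .
\]

\begin{lemma}\label{green}
Let $u\in X_\lambda$ and $u'\in X_\lambda\cap H^1(\cO)$, and let $\eta\in Y$ satisfy $-(\Delta+\lambda n)\eta=Ru$ in $G$. Then
\[
-[\eta,u']=(pu,u')-(\eta,Ru').
\]
\end{lemma}
\begin{proof}
The Green formula for $\eta$ and $\chi u'$ reads $[\eta,u']=(\eta,Ru')+(Ru,\chi u')$. One integration by parts gives
\[
(Ru,\chi u')=-(pu,u')+\frac12\int_\cO\nabla(\chi^2-1)\cdot(\overline{u'}\nabla u-u\nabla\overline{u'})\,dx .
\]
The last integral vanishes, because $\chi^2-1$ has compact support in $\cO$ and the second factor is divergence free.
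\end{proof}

{\it (D). A form that counts the eigenvalues of $S(k)$.} By Lemma \ref{bn}, for each $u\in X_\lambda$ there is a unique $\eta_u\in Y$ with $b_n(\eta_u,\varphi)=(Ru,\varphi)$ for all $\varphi\in Y$. In other words, $v=\chi u+\eta_u$ solves (\ref{eqv}), and $\eta_u$ has the Cauchy data of a standing wave $y=w+\zeta\cH\widehat w$ on $\partial\cO$. Define a Hermitian form on $X_\lambda$ by
\begin{equation}\label{kappa}
\kappa_\lambda(u,u')=(pu,u')-b_n(\eta_u,\eta_{u'}).
\end{equation}
Since $b_n(\eta_u,\eta_{u'})=(\eta_u,Ru')$, Lemma \ref{green} and (\ref{br}) give
\begin{equation}\label{kbr}
\kappa_\lambda(u,u')=-[y,u']\ \ \text{if }u'\in H^1(\cO),\qquad \kappa_\lambda(u,\cH g)=-(\widehat w,g).
\end{equation}

\begin{lemma}\label{count}
1) The form $s\kappa_\lambda$ is admissible, and $\dim\ker\kappa_\lambda\le m(\lambda)$.

2) $P_\theta(\lambda)=\ind(s\kappa_\lambda)$.

3) If $\lambda\notin\cD$, then
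\begin{equation}\label{key}
\Xi(\lambda)=-sP_\theta(\lambda)+\ind b_0-\ind b_n .
\end{equation}
\end{lemma}
\begin{proof}
1) Near $\partial\cO$ we have $sp\ge c>0$. Changing $p$ on a compact subset of $\cO$ changes $(pu,u')$ by a compact form on $X_\lambda$. The last term in (\ref{kappa}) is compact because $R$ is. So $s\kappa_\lambda$ is admissible.

If $u\in\ker\kappa_\lambda$, then $\widehat w=0$ by (\ref{kbr}), and hence $y=0$. Thus $\eta_u$ has zero Cauchy data on $\partial\cO$. Its extension by zero has a square integrable Laplacian, so it belongs to $H^2$ near $\partial\cO$. Therefore the pair $(u,v)$ solves (\ref{equ})--(\ref{bc}).

2) Let $u=\cH g$. Then $v$ has the Cauchy data of $\cH(g+\zeta\widehat w)+w$, and so $\widehat w=T(g+\zeta\widehat w)$. By (\ref{kbr}),
\[
\kappa_\lambda(\cH g)=-\bigl(T(I-\zeta T)^{-1}g,g\bigr).
\]
An eigenvalue $e^{is\beta_j}$, $0<\beta_j<2\pi$, of $S(k)$ corresponds to the eigenvalue $(s\cot\frac{\beta_j}2-i)^{-1}$ of $T$. If $g_j$ are the Fourier coefficients of $g$ with respect to the corresponding orthonormal eigenfunctions, then
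\[
s\kappa_\lambda(\cH g)=\sum_j\frac{|g_j|^2}{\cot\frac\theta2-\cot\frac{\beta_j}2}.
\]
The negative coefficients are exactly those with $\beta_j<\theta$. It remains to recall that Herglotz waves are dense in $X_\lambda$.

3) Put $B=N_0-\Lambda$ and $D=N_n-\Lambda$, so that $D-B=M$. The subspace $X_\lambda\cap H^1(\cO)$ is dense in $X_\lambda$, and its traces fill $H^{1/2}(\partial\cO)$. Let $u$ belong to this subspace, and let $f$ and $f_1$ be the traces of $u$ and $y$. Since $v$ solves (\ref{eqv}), we have $N_n(f+f_1)=N_0f+\Lambda f_1$, that is, $f_1=D^{-1}Bf-f$. By (\ref{kbr}),
\[
\kappa_\lambda(u)=-\langle Bf_1,f\rangle=\langle Bf,(B^{-1}-D^{-1})Bf\rangle .
\]
Hence $P_\theta=\ind\bigl(s(B^{-1}-D^{-1})\bigr)$. Lemma \ref{square}, with $B$ and $D$ interchanged if $s=-1$, gives
\[
P_\theta=\ind(sM)+s(\ind B-\ind D).
\]
Substituting (\ref{fried}), we obtain (\ref{key}).
\end{proof}

{\it (E). The Dirichlet counting functions.} The following estimate is classical bracketing \cite[Ch.~VI]{CH}. We recall the argument in order to record the remainder.

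\begin{lemma}\label{brack}
As $k\to\infty$,
\[
\cN_n(k^2)=\frac{\omega_d}{(2\pi)^d}k^d\int_Gn^{\frac d2}dx+O(k^{d-\frac12}).
\]
The same formula, with $n\equiv1$ and $G=\cO$, holds for $\cN_0$.
\end{lemma}
\begin{proof}
Take the cubes $Q\subset G$ of a grid with step $\ell=k^{-1/2}$ whose distance from $\partial G$ exceeds $\ell$. The rest $\Sigma$ of $G$ has volume $O(\ell)$. On each $Q$, the function $n$ is constant up to $O(\ell)$. By separation of variables, the Dirichlet and Neumann counting functions of $Q$ are both equal to
\[
\frac{\omega_d}{(2\pi)^d}k^d\int_Qn^{\frac d2}dx+O\bigl(k^d\ell^{d+1}+(k\ell)^{d-1}\bigr).
\]
The errors from the $O(\ell^{-d})$ cubes add up to $O(k^{d-1/2})$.

It remains to bound the Neumann counting function of $\Sigma$. Cover $\Sigma$, with bounded overlap, by $O(\ell(k/\tau)^d)$ subsets of $\Sigma$ that are uniformly bi-Lipschitz images of a cube of side $\tau/k$. One can use boundary charts within distance $\ell/2$ of $\partial G$ and a subdivision of the grid elsewhere. For a small fixed $\tau$, the Poincar\'e inequality gives $\int_\Sigma|\nabla\varphi|^2dx\ge k^2\int_\Sigma n|\varphi|^2dx$ whenever $\varphi$ has zero mean on each of these subsets. So $\Sigma$ contributes $O(\ell k^d)=O(k^{d-1/2})$.
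\end{proof}

\section{Proof of the main theorems}

{\bf Proof of Theorems \ref{local} and \ref{exact}.}
Fix $\lambda_0>0$. By Lemma \ref{count}, $P_\theta(\lambda_0)$ is finite for any regular $\theta$. Hence some arc $\{e^{is\beta}:0<\beta\le\theta_0\}$, $\theta_0<\pi$, contains no eigenvalues of $S(\sqrt{\lambda_0})$. Take a regular $\theta\le\theta_0$, and consider the forms
\[
q_\lambda(u)=s\kappa_\lambda(\Pi_\lambda u),\quad u\in X_{\lambda_0}.
\]
They are analytic in $\lambda$ by Lemmas \ref{bn}, \ref{dense} and formula (\ref{Rweak}). By Lemma \ref{count}, $\ind q_\lambda=P_\theta(\lambda)$, and $q_{\lambda_0}$ is admissible with index zero and $\dim\ker q_{\lambda_0}\le m(\lambda_0)$. Now (\ref{pert}) shows that $P_\theta$ is constant on each side of $\lambda_0$ and does not exceed $m(\lambda_0)$.

For any other $\theta'\in(0,\theta_0]$, the closed arc between $e^{is\theta}$ and $e^{is\theta'}$ is free of the spectrum of $S(k)$ at $\lambda_0$, and hence for nearby $\lambda$. So $P_{\theta'}=P_\theta$ near $\lambda_0$. This proves Theorem \ref{local}.

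The last two terms in (\ref{key}) are constant near $\lambda_0$. Hence $\Xi$ is finite and constant on each side of $\lambda_0$, and
\[
\Xi(\lambda_0+0)-\Xi(\lambda_0-0)=s\bigl(P_\theta(\lambda_0-0)-P_\theta(\lambda_0+0)\bigr)=m^+-m^- .
\]
Since $\lambda_0$ is arbitrary, $\Xi$ has finitely many jumps on each compact subinterval of $(0,\infty)$. They occur only at ITEs, because $m^\pm\le m(\lambda_0)$. Adding the jumps proves Theorem \ref{exact}.
\qed

\medskip
{\bf Proof of Theorem \ref{main}.}
By Theorem \ref{exact} and Lemma \ref{brack}, formula (\ref{weyl}) with $a>0$ will follow from the estimate
\begin{equation}\label{goal}
\ind(sM)=O\bigl(k^{d-\frac12}+k^{d-\frac2{d+1}}\bigr),\quad k\to\infty,\quad\lambda\notin\cD .
\end{equation}

{\it Step 1. A formula for $M$.} Let $\mu_j>0$ and $\varphi_j\in Y^0$ be the eigenvalues and eigenfunctions of (\ref{eqv}) with the Dirichlet condition on $\partial\cO$. We take $\varphi_j$ orthonormal in $L_2(G,n\,dx)$. Let $u\in X_\lambda\cap H^1(\cO)$ have trace $f$, and put
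\[
\eta=\sum_j\frac{(Ru,\varphi_j)}{\mu_j-\lambda}\,\varphi_j\in Y^0 .
\]
Then $\chi u+\eta$ solves (\ref{eqv}) and has trace $f$. So $\partial_\nu\eta=Mf$, and Lemma \ref{green} gives
\begin{equation}\label{Mform}
\langle Mf,f\rangle=(pu,u)-\sum_j\frac{|(Ru,\varphi_j)|^2}{\mu_j-\lambda}.
\end{equation}

Let $\lambda\ge1$; the constants below do not depend on $\lambda$. Since $sp\ge c\lambda$ near $\partial\cO$ and $|p|\le C\lambda$ everywhere,
\begin{equation}\label{e1}
s(pu,u)\ge c\lambda\|u\|^2-C\lambda\|\rho u\|^2 .
\end{equation}
For $\varphi\in Y^0$ we have $\chi\varphi\in H^1_0(\cO)$, and the Hardy and Poincar\'e inequalities give $\|\chi\varphi/\rho\|+\|\varphi\|\le C\|\nabla\varphi\|$. Also, $\rho$ is bounded below on the support of $\nabla\chi$. Hence (\ref{Rweak}) implies $|(Ru,\varphi)|\le C\lambda\|\rho u\|\,\|\nabla\varphi\|$. The functions $\varphi_j/\sqrt{\mu_j}$ are orthonormal for the norm $\|\nabla\varphi\|$, and therefore
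\begin{equation}\label{e2}
\sum_j\frac{|(Ru,\varphi_j)|^2}{\mu_j}\le C\lambda^2\|\rho u\|^2 .
\end{equation}

{\it Step 2. Proof of (\ref{goal}).} Put $\varepsilon=k^{-2/(d+1)}$ and $J=\{j:|\mu_j-\lambda|<\varepsilon\mu_j\}$. By Lemma \ref{brack},
\[
\#J=O(\varepsilon k^d+k^{d-\frac12}).
\]
Take a finite-dimensional space of traces on which $sM$ is negative definite, and let $E_0\subset X_\lambda$ be the corresponding space of solutions. Let $E\subset E_0$ be defined by the conditions $(Ru,\varphi_j)=0$, $j\in J$. For $u\in E$, relations (\ref{Mform})--(\ref{e2}) give
\[
0\ge s\langle Mf,f\rangle\ge c\lambda\|u\|^2-C\varepsilon^{-1}\lambda^2\|\rho u\|^2 .
\]
Thus $\|\rho u\|\ge2h\|u\|$ on $E$, where $h=c'\sqrt\varepsilon/k$. By Lemma \ref{dim},
\[
\dim E_0\le\#J+\dim E\le C\Bigl(\varepsilon k^d+k^{d-\frac12}+(k/\sqrt\varepsilon)^{d-1}+k^{d-1}\ln k\Bigr).
\]
The first and third terms in the parentheses both equal $k^{d-2/(d+1)}$. This proves (\ref{goal}).

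{\it Step 3. The case $\cV=\emptyset$, $a=0$.} Here $\chi\equiv1$, and for small $\lambda>0$ formula (\ref{Mform}) becomes
\[
\lambda^{-1}s\langle Mf,f\rangle=s((1-n)u,u)-s\lambda\sum_j\frac{|((n-1)u,\varphi_j)|^2}{\mu_j-\lambda}.
\]
The right-hand side is a bounded form on $L_2(\cO)$ that is analytic at $\lambda=0$. For $\lambda=0$ it is admissible on $X_0$. Compose it with $\Pi_\lambda|_{X_0}$ and apply (\ref{pert}). It follows that $\ind(sM)$, and hence $\Xi$, is constant on some interval $(0,a_0)$. By Theorem \ref{exact}, this interval contributes nothing to the sum in (\ref{weyl}).
\qed

\begin{thebibliography}{99}

\bibitem{BCLS} G.~Berkolaiko, G.~Cox, Y.~Latushkin, S.~Sukhtaiev, The calculus of Duistermaat's triple index, arXiv:2412.20825.

\bibitem{CK} D.~Colton, R.~Kress, \textit{Inverse Acoustic and Electromagnetic Scattering Theory}, 3rd ed., Springer, 2013.

\bibitem{CH} R.~Courant, D.~Hilbert, \textit{Methods of Mathematical Physics}, Vol.~I, Interscience, 1953.

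\bibitem{EP} J.-P.~Eckmann, C.-A.~Pillet, Spectral duality for planar billiards, Comm. Math. Phys. 170 (1995), 283--313.

\bibitem{Fr} L.~Friedlander, Some inequalities between Dirichlet and Neumann eigenvalues, Arch. Rational Mech. Anal. 116 (1991), 153--160.

\bibitem{HPS} B.~Harrach, V.~Pohjola, M.~Salo, Dimension bounds in monotonicity methods for the Helmholtz equation, SIAM J. Math. Anal. 51 (2019), 2995--3019.

\bibitem{Ha} E.~V.~Haynsworth, Determination of the inertia of a partitioned Hermitian matrix, Linear Algebra Appl. 1 (1968), 73--81.

\bibitem{Ka} T.~Kato, \textit{Perturbation Theory for Linear Operators}, Springer, 1995.

\bibitem{KL} A.~Kirsch, A.~Lechleiter, The inside-outside duality for scattering problems by inhomogeneous media, Inverse Problems 29 (2013), 104011.

\bibitem{LV1} E.~Lakshtanov, B.~Vainberg, Applications of elliptic operator theory to the isotropic interior transmission eigenvalue problem, Inverse Problems 29 (2013), 104003.

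\bibitem{LV2} E.~Lakshtanov, B.~Vainberg, Weyl type bound on positive interior transmission eigenvalues, Comm. Partial Differential Equations 39 (2014); arXiv:1307.4503.

\bibitem{LV} E.~Lakshtanov, B.~Vainberg, Sharp Weyl law for signed counting function of positive interior transmission eigenvalues, SIAM J. Math. Anal. 47 (2015); arXiv:1401.6213.

\bibitem{Li} P.~Li, Harmonic sections of polynomial growth, Math. Res. Lett. 4 (1997), 35--44.

\bibitem{PV} V.~Petkov, G.~Vodev, Asymptotics of the number of the interior transmission eigenvalues, J. Spectr. Theory 7 (2017), 1--31.

\bibitem{Pu} A.~Pushnitski, The spectral shift function and the invariance principle, J. Funct. Anal. 183 (2001), 269--320.

\bibitem{Sh} R.~Shterenberg, Spectral duality and the Smilansky hypothesis for the Neumann Laplacian and the Dirac operator, arXiv:2612.02838.

\bibitem{Sy} J.~Sylvester, Discreteness of transmission eigenvalues via upper triangular compact operators, SIAM J. Math. Anal. 44 (2012), 341--354.

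\bibitem{Ta} M.~E.~Taylor, \textit{Partial Differential Equations II}, 2nd ed., Springer, 2011.

\end{thebibliography}

\end{document}
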